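# Cohomology of group theoretic Dehn fillings with $\ell^p$-coefficients: a metric Cohen–Lyndon theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a hyperbolically embedded subgroup of an arbitrary group $G$, and let $N\lhd H$ be sufficiently deep. We realize the free product decomposition of the Dehn filling kernel on a tree that receives an equivariant map from $G$ with arbitrarily small Lipschitz constant. As a consequence, the spectrum of a self-adjoint matrix over $\mathbb CG$ on the filled group is close to its spectrum on $N\backslash G$. For amenable $N$, isolated eigenvalues survive the filling exactly and their von Neumann multiplicities converge. We apply this to $\ell^p$-cohomology and $L^2$-Betti numbers.

## 1 Introduction

**1.1 Dehn surgery of $3$-manifolds.** Let $M$ be a one-cusped hyperbolic $3$-manifold of finite volume. Thurston showed that its Dehn fillings along long slopes are hyperbolic and converge geometrically to $M$. A filling can thus be compared with $M$ in two ways: topologically, by excision, and analytically, by comparing the spectra of Laplacians. This paper is about the second comparison, for groups.

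**1.2 Group theoretic Dehn fillings.** Given groups $N\lhd H\leqslant G$, we write
$$K=\langle\!\langle N\rangle\!\rangle,\qquad Q=G/K$$
for the normal closure of $N$ in $G$ and for the resulting *Dehn filling*. Analogs of Thurston's theorem are due to Osin [Os] and Groves–Manning [GM] for relatively hyperbolic groups, and to Dahmani–Guirardel–Osin [DGO] for hyperbolically embedded subgroups $H\hookrightarrow_h G$.

**Example 1.1.** Peripheral subgroups of relatively hyperbolic groups are hyperbolically embedded. So is the maximal virtually cyclic subgroup containing an infinite order element of a hyperbolic group, a pseudo-Anosov mapping class, or a fully irreducible element of $\mathrm{Out}(F_n)$ [DGO].

A statement holds *for all sufficiently deep* $N\lhd H$ if it holds whenever $N$ avoids some fixed finite subset of $H\setminus\{1\}$. Sun extended a theorem of Cohen and Lyndon [CL] as follows.

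**Theorem 1.2** ([Su]). *Let $H\hookrightarrow_h G$. For all sufficiently deep $N\lhd H$, the group $K$ is the free product of the subgroups $N^t=tNt^{-1}$, where $t$ runs over a suitable left transversal of $HK$ in $G$.*

From this, Petrosyan and Sun [PS1] derived the excision isomorphism $H^*(Q,H/N;E)\cong H^*(G,H;E)$ for every $Q$-module $E$.

**1.3 Motivation: a question on $\ell^p$-cohomology.** Excision changes the group but keeps the coefficients. It expresses the $\ell^p$-cohomology of $Q$ in terms of $H^*(G;\ell^pQ)$, whereas one usually knows only $H^*(G;\ell^pG)$.

**Question 1.** *How do the $G$-modules $\ell^pQ$ and $\ell^pG$ compare?*

For $p=2$, Petrosyan and Sun [PS2] proved that $L^2$-Betti numbers converge under filling when $G$ is virtually locally indicable and $H$ is amenable. They obtained exact values for suitable fillings of virtually special groups. Their proofs use known cases of the Lück approximation and Atiyah conjectures. Muliarchyk [Mu] has since proved the strong Atiyah conjecture for torsion-free subgroups of hyperbolic groups. For spectra, the closest earlier results known to us are those of Champetier [Ch] and Ollivier [Ol] on the spectral radius of small cancellation and random quotients.

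We answer Question 1 at the level of spectra, for every $G$, every $H\hookrightarrow_hG$ and every sufficiently deep $N$. For $L^2$-Betti numbers our answer is partial. It assumes no local indicability, cubulation or soficity, but it does assume a spectral gap at zero, which we have not been able to remove.

## 2 Main results

**2.1 A metric Cohen–Lyndon theorem.** Theorem 1.2 provides an action of $K$ on a tree, and in general this action does not extend to $G$. Our first result ties the tree to the geometry of $G$. All trees are simplicial, with edges of length $1$, and are regarded as geodesic spaces.

**Theorem 2.1.** *Let $H\hookrightarrow_hG$, let $S\subset G$ be finite, and let $\eta>0$. For all sufficiently deep $N\lhd H$, there are a decomposition $K=\ast_{t\in T}N^t$, a $K$-tree $\mathcal T$ and a $K$-equivariant map $f\colon G\to\mathcal T$ with the following properties.*

*(a) The action preserves the bipartition of $\mathcal T$ and has trivial edge stabilizers. Each vertex stabilizer is trivial or conjugate to $N$ in $G$, and $N$ itself is a vertex stabilizer.*

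*(b) $d(f(g),f(gs))\leqslant\eta$ for all $g\in G$ and $s\in S$.*

*(c) The syllable length of any $k\in K$ is at most $d(f(1),f(k))$.*

We prove a quantitative version for weakly hyperbolically embedded subgroups (Theorem 5.1), in which $\eta$ is inversely proportional to the depth of $N$.

**2.2 Spectra of Dehn fillings.** If $\Omega$ is a right $G$-set, then $G$ acts on $\ell^p\Omega$ by $(g\xi)(\omega)=\xi(\omega g)$. For a self-adjoint $A\in M_n(\mathbb CG)$, let $\mathrm{sp}_\Omega(A)$ be the spectrum of $A$ on $(\ell^2\Omega)^n$.

**Theorem 2.2.** *Let $H\hookrightarrow_hG$, let $A\in M_n(\mathbb CG)$ be self-adjoint, and let $\varepsilon>0$. For all sufficiently deep $N\lhd H$, the Hausdorff distance between $\mathrm{sp}_Q(A)$ and $\mathrm{sp}_{N\backslash G}(A)$ is at most $\varepsilon$. If $N$ is also amenable, the same holds for $\mathrm{sp}_Q(A)$ and $\mathrm{sp}_G(A)$.*

Thus killing all conjugates of $N$ has almost the same spectral effect as dividing by $N$ alone. In particular, for amenable $N$ and $a\in\mathbb CG$, the norm of $a$ in $C^*_r(Q)$ tends to its norm in $C^*_r(G)$.

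Theorem 2.2 does not control kernels, since an eigenvalue could spread into a short interval. The next theorem rules this out for isolated eigenvalues. It is not a consequence of weak containment: if $K$ is non-amenable, as it typically is, then $\ell^2Q$ is not weakly contained in $\ell^2G$.

**Theorem 2.3.** *In the setting of Theorem 2.2, suppose that*
$$\mathrm{sp}_G(A)\cap[\lambda-3\gamma,\lambda+3\gamma]=\{\lambda\}$$
*for some $\gamma>0$. Then for all sufficiently deep amenable $N\lhd H$,*
$$\mathrm{sp}_Q(A)\cap[\lambda-\gamma,\lambda+\gamma]=\{\lambda\}\quad\text{and}\quad|\dim_Q\ker(A-\lambda)-\dim_G\ker(A-\lambda)|\leqslant\varepsilon .$$

So the conclusion of Lück's approximation conjecture holds along these fillings for every matrix with closed range, over an arbitrary group.

**2.3 $\ell^p$-cohomology and $L^2$-Betti numbers.** Suppose that $G$ is of type $F_{k+1}$. The coboundary maps $d_{k-1},d_k$ of a classifying space with finite $(k+1)$-skeleton are matrices over $\mathbb ZG$. Put $\Delta_k=d_k^*d_k+d_{k-1}d_{k-1}^*$. Cohomology is always unreduced.

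**Corollary 2.4.** *Let $G$ be of type $F_{k+1}$, let $H\hookrightarrow_hG$, and let $1<p<\infty$. Suppose that $H^k(G;\ell^pG)=0$ and that $d_k$ has closed range on $\ell^pG$-valued cochains. Then both statements hold with $\ell^pQ$ in place of $\ell^pG$, for all sufficiently deep amenable $N\lhd H$.*

**Corollary 2.5.** *Let $H\hookrightarrow_hG$ be infinite and virtually cyclic, and let $\varepsilon>0$. The following hold for all sufficiently deep infinite cyclic $N\lhd H$.*

*(a) If $G$ is of type $F_{k+1}$ and $0$ is not an accumulation point of $\mathrm{sp}_G(\Delta_k)$, then $|b_k^{(2)}(Q)-b_k^{(2)}(G)|\leqslant\varepsilon$.*

*(b) If $G$ is of type $F$, $k\geqslant2$, and $\Delta_j$ is invertible over $\ell^2G$ for all $j\neq k$, then*
$$b_2^{(2)}(Q)=b_2^{(2)}(G)+\frac1{[H:N]},\qquad b_j^{(2)}(Q)=b_j^{(2)}(G)\quad(j\neq2).$$

Part (b) applies to fundamental groups of closed negatively curved Kähler manifolds of complex dimension at least $2$ [Gr]. It also applies to torsion-free cocompact lattices in $Sp(n,1)$, $n\geqslant2$ [Ob]. These lattices have property (T), so they are neither virtually special nor virtually locally indicable.

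**2.4 Organization of the paper.** Section 3 states the results quoted from [DGO] and [Su]. Section 4 builds a tree from Sun's transversal, and Section 5 proves Theorem 2.1. Section 6 proves Theorems 2.2 and 2.3, and Section 7 proves the corollaries.

## 3 Preliminaries

### 3.1 Hyperbolically embedded subgroups

Let $X=X^{-1}$ generate $G$ together with $H$. Let $\Gamma$ be the Cayley graph of $G$ over the alphabet $X\sqcup H$, and let $|g|$ be the distance from $1$ to $g$ in $\Gamma$. The identity of $H$ counts as a letter. For words we write $\|w\|$ for length, $\equiv$ for letter-by-letter equality, and $=$ for equality in $G$.

For a left coset $C$ of $H$, a *$C$-edge* is an edge labeled by a letter of $H$ whose endpoints lie in $C$. For $h\in H$, let $\theta(h)\in\mathbb N\cup\{\infty\}$ be the least length of a path from $1$ to $h$ containing no $C$-edge for the coset $C=H$. Then
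$$\theta(h^{-1})=\theta(h),\qquad\theta(hh')\leqslant\theta(h)+\theta(h').$$

One says that $H$ is *weakly hyperbolically embedded* in $(G,X)$ if $\Gamma$ is hyperbolic. One writes $H\hookrightarrow_hG$ if, for some such $X$, every set $\{h:\theta(h)\leqslant r\}$ is finite. In that case $X$ may be enlarged to contain any given finite set [DGO, Corollary 4.27].

Until the end of the proof of Theorem 5.1, we assume only that $H$ is weakly hyperbolically embedded in $(G,X)$.

### 3.2 Isolated components

Call a path in $\Gamma$ a *piece* if it is a geodesic or a single edge. Let $D$ be the constant of [DGO, Proposition 4.14] for $(2,0)$-quasi-geodesic polygons, as in [Su], rounded up to a positive integer. We use that proposition in the following form.

**Lemma 3.1.** *Suppose that $u,v$ lie in a coset $C$ and are joined by a concatenation of $m$ pieces containing no $C$-edge. Then $\theta(u^{-1}v)\leqslant(m+1)D$.*

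Indeed, after loops are deleted, the $C$-edge from $v$ to $u$ is an isolated component of a geodesic polygon with at most $m+1$ sides.

Fix an integer $L\geqslant7D$ and assume that
$$\theta(n)>6L\quad\text{for all }n\in N\setminus\{1\}.\tag{1}$$
This implies the depth conditions needed in [Su]. It also gives $H\cap K=N$ [DGO, Theorem 7.15].

### 3.3 Transversals and diagram surgery

**Theorem 3.2** ([Su, Sections 4 and 5]). *There is a set $T$ of words over $X\sqcup H$ such that $K=\ast_{t\in T}N^t$ and the following hold.*

*(T1) Each left coset of $HK$ is represented by exactly one word of $T$.*

*(T2) $\|t\|\leqslant|g|$ whenever $t\in T$ and $g\in tHK$.*

*(T3) If $t\equiv uhv\in T$ with $h$ a letter of $H$, then $u\in T$ and $h$ minimizes $\theta$ on $hN$.*

By (T2), the empty word belongs to $T$.

A *modification* of a word is obtained by multiplying each of its $H$-letters by some element of $N$. This does not change the image in $Q$ of any prefix. By (T2), every modification of a word of $T$ is geodesic.

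**Lemma 3.3.** *Every non-empty geodesic word representing an element of $K$ has a modification that is not geodesic.*

*Proof.* This is Osin's diagram surgery. A word representing an element of $K$ bounds a van Kampen diagram over $G$ with holes labeled by elements of $N$. If the word is non-empty and geodesic, there is at least one hole. By [DGO, Lemma 7.17], some hole of a minimal diagram is connected to an $H$-letter of the outer boundary. Cutting along the connecting path, as in [Su, Section 5], yields a modification that bounds a diagram with fewer holes. If all modifications were geodesic, this could be repeated forever. $\square$

## 4 Construction of the tree

### 4.1 Normal words and lifts

Call $h\in H$ *reducible* if $\theta(h)>4D$ but $\theta(nh)\leqslant4D$ for some $n\in N$. By (1), a reducible letter satisfies $\theta(h)>6L-4D>8D$.

The next two lemmas are versions of the Greendlinger lemma of [DGO] and of the polygon lifting of Dahmani–Hagen–Sisto [DHS].

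**Lemma 4.1.** *Every non-empty geodesic word representing an element of $K$ contains a reducible letter.*

*Proof.* We first show that if $\alpha h\beta$ is geodesic, with $h,h'\in H$ and $\theta(h')>4D$, then $\alpha h'\beta$ is geodesic.

Let $C=\alpha H$. Since $\alpha h\beta$ is geodesic,
$$d(1,C)=\|\alpha\|,\qquad d(C,\alpha h'\beta)=d(H,\beta)=d(C,\alpha h\beta)=\|\beta\|.$$
So the subpaths labeled $\alpha$ and $\beta$ contain no $C$-edge. By Lemma 3.1 with $m=3$, every geodesic from $1$ to $\alpha h'\beta$ contains a $C$-edge. Its length is therefore at least $\|\alpha\|+1+\|\beta\|$, as claimed.

Now take a geodesic word without reducible letters. In any modification, each changed letter has $\theta>4D$. This follows from (1) if the original letter has $\theta\leqslant4D$, and from the definition of reducibility otherwise. Changing one letter at a time, we see that all modifications are geodesic. Lemma 3.3 finishes the proof. $\square$

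A *normal word* is a word $th$, where $t\in T$ and $h\in H$ is a letter, possibly $1$, that minimizes $\theta$ on $hN$. Every element of $G$ equals $kw$ for some $k\in K$ and some normal word $w$.

Each $H$-letter of a normal word minimizes $\theta$ on its $N$-coset, and the prefix preceding it lies in $T$. By (T1), a path labeled by a modification of a normal word has at most one $C$-edge for each coset $C$. Such a path consists of two pieces.

**Lemma 4.2.** *Let $w,w'$ be normal words and let $x\in X$ satisfy $wx\in Kw'$. Then there are modifications $\tilde w,\tilde w'$ of $w,w'$ with $\tilde wx=\tilde w'$.*

*Proof.* For $k\in K$, let $r(k)$ be the least number of reducible letters in a geodesic word for $k$. Choose the modifications so that $k=\tilde wx\tilde w'^{-1}$ minimizes $(|k|,r(k))$ lexicographically. Suppose that $k\neq1$.

By Lemma 4.1, a geodesic word realizing $r(k)$ has the form $\alpha h\beta$ with $h$ reducible. Choose $n\in N$ with $\theta(nh)\leqslant4D$. The element $k'=\alpha n\alpha^{-1}k$ is represented by $\alpha(nh)\beta$, so $(|k'|,r(k'))<(|k|,r(k))$.

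Let $C=\alpha H$. The path from $1$ to $k$ labeled $\tilde wx\tilde w'^{-1}$ has five pieces. Since $\theta(h)>8D$, Lemma 3.1 with $m=7$ shows that this path contains a $C$-edge, starting at some $y\in C$. Multiply the label of that edge on the left by $y^{-1}\alpha n\alpha^{-1}y\in N$. This modifies $\tilde w$ or $\tilde w'$ and moves the endpoint of the path to $k'$, a contradiction. $\square$

### 4.2 The tree

Call a letter $h\in H$ *large* if $\theta(h)>L$, and put
$$\rho(h)=\min\{L,\max\{0,\theta(h)-L\}\}.$$

We build a tree $\mathcal T_0$ from a root $o$ and paths $e_t$, $t\in T$. The path $e_t$ has vertices $e_t(0),\dots,e_t(L)$, and we write $v_t=e_t(L)$. For a word $w$ that is normal or lies in $T$, define $\phi(w)$ as follows.

- If $w$ has no large letter, then $\phi(w)=o$.
- If $w\equiv uh\beta$, where $h$ is the last large letter, then $\phi(w)=e_u(\rho(h))$.

By induction on $\|t\|$, attach $e_t$ by identifying $e_t(0)$ with $\phi(t)$. This defines $\mathcal T_0$. Note that
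$$\phi(uh\beta)=e_u(\rho(h))\quad\text{whenever $h\in H$ and $\beta$ has no large letter.}\tag{2}$$
Indeed, if $h$ is not large, both sides equal $\phi(u)$.

Regard $\mathcal T_0$ as a tree of groups, with $N^t$ at $v_t$ and trivial groups elsewhere. By Theorem 3.2 its fundamental group is $K$. Let $\mathcal T_1\supset\mathcal T_0$ be its Bass–Serre tree, and call the translates of the vertices $v_t$ *special*.

**Lemma 4.3.** *Distinct special vertices are at distance at least $L$. If $k\in K$ has syllable length $j$, then the geodesic $[o,ko]$ contains at least $j$ special vertices.*

*Proof.* If $t\not\equiv t'$ and $\|t\|\geqslant\|t'\|$, then $[v_t,v_{t'}]$ contains $e_t$. Translates of $\mathcal T_0$ meet only in special vertices, so the first statement follows.

If $k=n_1\cdots n_j$ is reduced, with $n_i\in N^{t_i}$, then $[o,ko]$ passes through the distinct vertices $n_1\cdots n_{i-1}v_{t_i}$. $\square$

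Define $f_1\colon G\to\mathcal T_1$ by
$$f_1(kw)=k\phi(w)\qquad(k\in K,\ w\text{ normal}).$$
To see that this is well defined, suppose that $kth=k't'h'$. Then $t\equiv t'$ by (T1). Since $H\cap K=N$, we get $hN=h'N$ and $k^{-1}k'\in N^t$. Hence $\theta(h)=\theta(h')$ and $\phi(th)=\phi(th')$. If $k\neq k'$, then $h\neq h'$, and (1) gives $\theta(h)>3L$. In that case $\phi(th)=v_t$, which is fixed by $N^t$.

The map $f_1$ is $K$-equivariant by construction.

## 5 Main theorem and its proof

**Theorem 5.1.** *Let $H$ be weakly hyperbolically embedded in $(G,X)$, and suppose that (1) holds with $L\geqslant7D$. Then the conclusions of Theorem 2.1 hold with $S=X$ and $\eta=12D/L$.*

*Proof of Theorem 2.1.* Choose $X\supset S$, and then choose $L\geqslant7D$ with $12D/L\leqslant\eta$. Condition (1) says that $N$ avoids a finite subset of $H\setminus\{1\}$. $\square$

Theorem 5.1 rests on the following estimate, whose constant does not depend on $L$.

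**Proposition 5.2.** *We have $d(f_1(g),f_1(gx))\leqslant6D$ for all $g\in G$ and $x\in X$.*

*Proof.* Choose normal words $w,w'$ with $g\in Kw$ and $gx\in Kw'$. By Lemma 4.2 there are modifications with $\tilde wx=\tilde w'$. Choose them so that the total number of changed letters is minimal. By equivariance, we may assume that $g=\tilde w$.

Let $p,p'$ be the paths from $1$ labeled $\tilde w,\tilde w'$. Call an edge of $p$ and an edge of $p'$ *matched* if they are $C$-edges for the same coset $C$.

*Step 1: an unmatched $H$-letter has $\theta\leqslant7D$.* The endpoints of its edge are joined by the rest of the closed path labeled $\tilde wx\tilde w'^{-1}$, which has at most six pieces. Apply Lemma 3.1.

*Step 2: matched letters.* Suppose that $w\equiv uh\beta$ and $w'\equiv u'h'\beta'$, and that the edges labeled $\tilde h,\tilde h'$ are matched. Then $uHK=u'HK$, so $u\equiv u'$ by (T1). Hence $\tilde u^{-1}\tilde u'\in H\cap K=N$. Lemma 3.1 with $m=2$ gives $\theta(\tilde u^{-1}\tilde u')\leqslant3D$, so this element is trivial by (1).

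The terminal vertices of the two edges are joined by a path of at most five pieces, labeled $\tilde\beta x\tilde\beta'^{-1}$. Lemma 3.1 now gives
$$\tilde u=\tilde u',\qquad\tilde h'=\tilde hb,\qquad\tilde\beta x=b\tilde\beta',\qquad b\in H,\quad\theta(b)\leqslant6D.\tag{3}$$
In particular $h'N=hbN$. Since $h$ and $h'$ minimize $\theta$ on their cosets,
$$|\rho(h)-\rho(h')|\leqslant6D.\tag{4}$$

*Step 3: only letters with $\theta(h)\geqslant2L$ are changed.* By symmetry, consider a changed letter $h$ of $w$, and suppose that $\theta(h)<2L$. By (1), $\theta(\tilde h)>4L$. So $\tilde h$ is matched with some $\tilde h'$, and (3) applies.

We have $\theta(h')\leqslant\theta(hb)<3L$. As $h'$ and $hb$ lie in the same coset of $N$, condition (1) forces $h'=hb$. Replace $\tilde h$ by $h$ and $\tilde h'$ by $h'$. By (3), the equation $\tilde wx=\tilde w'$ is preserved, while fewer letters are changed. This contradicts minimality.

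*Step 4: conclusion.* If neither $w$ nor $w'$ has a large letter, then no letter is changed, and $f_1(g)=f_1(gx)=o$.

Otherwise, among the large letters of $w$ and $w'$, take one whose preceding prefix $u$ is longest. Modification cannot decrease its $\theta$-value, so it is matched by Step 1. By Step 2,
$$w\equiv uh\beta,\qquad w'\equiv uh'\beta',$$
where $\beta,\beta'$ have no large letters. By Step 3, $\beta$ and $\beta'$ are unchanged.

Put $\kappa=\tilde uu^{-1}=\tilde u'u^{-1}\in K$, and write $\tilde h=nh$. Then $\tilde w=\kappa\,(unu^{-1})\,w$. If $n\neq1$, then Step 3 and (2) give $\phi(w)=v_u$, which is fixed by $unu^{-1}$. So in all cases
$$f_1(g)=\kappa\,e_u(\rho(h)).$$
In the same way $f_1(gx)=\kappa\,e_u(\rho(h'))$. The proposition follows from (4). $\square$

*Proof of Theorem 5.1.* Let $\mathcal T$ be the bipartite tree whose vertices are the special vertices of $\mathcal T_1$ and the components of their complement. A special vertex $v$ is joined to a component $B$ when $v$ lies in the closure of $B$.

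Each component lies in a unique translate of $\mathcal T_0$, so it has trivial stabilizer. The empty word lies in $T$, so $N$ is a vertex stabilizer. This proves (a).

Define $\pi\colon\mathcal T_1\to\mathcal T$ as follows. It fixes the special vertices. A point of a component $B$ at distance $r<L/2$ from a special vertex $v$ goes to the point of the edge $[v,B]$ at distance $2r/L$ from $v$. All other points of $B$ go to the vertex $B$.

By Lemma 4.3, the map $\pi$ is well defined, equivariant and $(2/L)$-Lipschitz. Put $f=\pi f_1$. Then (b) follows from Proposition 5.2. Each special vertex on $[o,ko]$ separates $f(1)$ from $f(k)$, so (c) follows from Lemma 4.3. $\square$

## 6 Spectra of Dehn fillings

From now on, $H\hookrightarrow_hG$.

**Remark 6.1.** Any given $g\neq1$ lies outside $K$ for all sufficiently deep $N$. Indeed, a fixed geodesic word for $g$ has no reducible letter once $N$ avoids a suitable finite set, and Lemma 4.1 applies.

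We write matrices as $A=\sum_{s\in S}A_s\otimes s$, where $S$ is finite, symmetric and contains $1$. Put $c_A=\sum_s\|A_s\|$.

### 6.1 Almost invariant measures

Let $M\leqslant G$ act on a set $V$. An *$(M,V,\eta)$-field* is a family of probability measures $\mu_g$ on $V$, indexed by $g\in G$, such that
$$\mu_{mg}=m\mu_g,\qquad\|\mu_{gs}-\mu_g\|_1\leqslant\eta\qquad(m\in M,\ g\in G,\ s\in S).$$
In the setting of Theorem 2.1, the barycentric coordinates of $f(g)$ form a $(K,V,2\eta)$-field, where $V$ is the vertex set of $\mathcal T$. We use such fields by the localization method familiar from the theory of property A.

**Lemma 6.2.** *If $N$ is amenable and $f$ is as in Theorem 2.1, then there is a $(K,K,3\eta)$-field.*

*Proof.* We first construct an $(M,M,\eta)$-field for any amenable $M\leqslant G$. Choose an $M$-equivariant map $m\colon G\to M$. The element $c(g,s)=m(g)^{-1}m(gs)$ depends only on $Mg$ and $s$.

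Choose a base point in each component of the Schreier graph of $M\backslash G$ with respect to $S$. Let $r(g)$ be the distance from $Mg$ to the base point of its component. For each component and each $j\geqslant0$, amenability gives a probability measure $\beta_j$ on $M$ such that $\|c(g,s)\beta_j-\beta_j\|_1\leqslant\eta/2$ whenever $r(g)\leqslant j$ and $s\in S$. For an integer $R\geqslant4/\eta$, the measures
$$\nu_g=\frac1R\sum_{j=r(g)}^{r(g)+R-1}m(g)\beta_j$$
satisfy $\|\nu_{gs}-\nu_g\|_1\leqslant\eta/2+2/R\leqslant\eta$.

Now choose such a field $\nu^v$ for the stabilizer $K_v$ of one vertex $v$ in each $K$-orbit, and view its values as measures on $K$. Extend the choice by $\nu^{kv}_g=k\nu^v_{k^{-1}g}$. If $\mu$ is the barycentric field, then $g\mapsto\sum_v\mu_g(v)\nu^v_g$ is a $(K,K,3\eta)$-field. $\square$

Let $\sigma$ be a unitary representation of $K$ on $E$, let $1<p<\infty$, and let $1/p+1/q=1$. Let $I^p(\sigma)$ be the space of functions $\xi\colon G\to E$ with $\xi(kg)=\sigma(k)\xi(g)$ that are $p$-summable over $K\backslash G$. Define $I^p(\sigma,V)$ in the same way, with $G\times V$ in place of $G$. The group $G$ acts on both spaces by right translation. As $G$-modules,
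$$I^p(1)=\ell^pQ,\qquad I^p(1,V)=\bigoplus_{v\in K\backslash V}\ell^p(K_v\backslash G),\qquad I^p(\sigma,K)=\ell^p(G;E).$$

**Lemma 6.3.** *A $(K,V,\eta)$-field gives an isometry $U\colon I^p(\sigma)\to I^p(\sigma,V)$ and a contraction $W$ in the opposite direction, such that*
$$WU=1,\qquad\|sU-Us\|\leqslant\eta^{1/p},\qquad\|sW-Ws\|\leqslant\eta^{1/q}\qquad(s\in S).$$

*Proof.* Put
$$(U\xi)(g,v)=\mu_g(v)^{1/p}\xi(g),\qquad(W\zeta)(g)=\sum_v\mu_g(v)^{1/q}\zeta(g,v).$$
The claims follow from Hölder's inequality and from $|a^{1/r}-b^{1/r}|^r\leqslant|a-b|$ for $a,b\geqslant0$ and $r\geqslant1$. $\square$

**Proposition 6.4.** *Let $A$ be self-adjoint and let $\varepsilon>0$. The following hold for all sufficiently deep $N$.*

*(a) $\mathrm{sp}_Q(A)$ lies in the closed $\varepsilon$-neighborhood of $\mathrm{sp}_{N\backslash G}(A)\cup\mathrm{sp}_G(A)$.*

*(b) If $N$ is amenable, then for every unitary representation $\sigma$ of $K$, the spectrum of $A$ on $I^2(\sigma)^n$ lies in the closed $\varepsilon$-neighborhood of $\mathrm{sp}_G(A)$.*

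*Proof.* For $p=2$, Lemma 6.3 gives
$$\|(A-\lambda)U\xi\|\leqslant\|(A-\lambda)\xi\|+c_A\eta^{1/2}\|\xi\|.$$
So every point of the spectrum on $I^2(\sigma)^n$ is within $c_A\eta^{1/2}$ of the spectrum on $I^2(\sigma,V)^n$. For (a) use the barycentric field, and for (b) use Lemma 6.2. $\square$

### 6.2 Proof of Theorem 2.2

We use the following observation.

$(*)$ If a map of right $G$-sets is injective on $(\operatorname{supp}\xi)S$, then pushing $\xi$ forward preserves both $\|\xi\|$ and $\|(A-\lambda)\xi\|$.

Choose finitely supported approximate eigenvectors for a finite net in $\mathrm{sp}_G(A)$. By $(*)$ and Remark 6.1, the set $\mathrm{sp}_G(A)$ lies in arbitrarily small neighborhoods of both $\mathrm{sp}_Q(A)$ and $\mathrm{sp}_{N\backslash G}(A)$ once $N$ is deep enough.

In view of Proposition 6.4, it remains to show that each $\lambda\in\mathrm{sp}_{N\backslash G}(A)$ is close to $\mathrm{sp}_Q(A)\cup\mathrm{sp}_G(A)$. We may assume that $A\neq0$.

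Apply Theorem 2.1 with $\eta<1/3$. Let $v$ be a vertex with stabilizer $N$, and put $r(g)=d(f(g),v)$. This is a function on $N\backslash G$. Let $\alpha$ equal $0$ on $[0,1/3]$, equal $\pi/2$ on $[2/3,\infty)$, and be linear in between. Set
$$\chi_0=\cos\alpha(r),\qquad\chi_1=\sin\alpha(r).$$
The isometry $\xi\mapsto(\chi_0\xi,\chi_1\xi)$ commutes with each $s\in S$ up to $5\eta$ in norm. Take a unit vector $\xi$ with $\|(A-\lambda)\xi\|\leqslant c_A\eta$. Then for some $i\in\{0,1\}$, the vector $\xi_i=\chi_i\xi$ is non-zero and
$$\|(A-\lambda)\xi_i\|\leqslant6c_A\eta\|\xi_i\|.$$

*Case 1: $i=0$.* The set $(\operatorname{supp}\xi_0)S$ lies in $\{r<1\}$. If $r(g)<1$ and $r(kg)<1$ with $k\in K$, then $d(v,kv)<2$. The action preserves the bipartition, so $kv=v$ and $k\in N$. Hence $N\backslash\{r<1\}$ injects into $Q$. By $(*)$, $\lambda$ is within $6c_A\eta$ of $\mathrm{sp}_Q(A)$.

*Case 2: $i=1$.* The group $N$ freely permutes the components of $\mathcal T\setminus\{v\}$. Choose one component in each orbit, and let $B\subset G$ be the preimage of their union under $f$. Then $B$ maps bijectively onto $N\backslash\{r>0\}$, so $\xi_1$ lifts to a function $\xi'$ supported in $B$. On this support $r\geqslant1/3>\eta$, and therefore $(\operatorname{supp}\xi')S\subset B$. By $(*)$, $\lambda$ is within $6c_A\eta$ of $\mathrm{sp}_G(A)$.

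Since $\eta$ can be taken arbitrarily small, the theorem follows. $\square$

### 6.3 Proof of Theorem 2.3

We pass from the regular representation of $K$ to the trivial one by analytic continuation. The families of positive definite functions that we use go back to Haagerup [Ha] and Bożejko [Bo]. We need three known facts.

(F1) If $\varphi_t$ are normalized positive definite functions on the factors of a free product, then the formula $n_1\cdots n_j\mapsto\prod_i\varphi_{t_i}(n_i)$ on reduced words defines a positive definite function [Bo].

(F2) A function holomorphic near a compact set $J\subset\mathbb R$ is approximated uniformly on $J$ by polynomials of degree at most $m$, with error $O(\delta^m)$ for some $\delta<1$ [Wa].

(F3) A function on $[0,1]$ that admits such approximations is real analytic (Bernstein; see [Wa]).

Let $J$ be the closed $\gamma$-neighborhood of $\mathrm{sp}_G(A)$. The interval $J_0=[\lambda-\gamma,\lambda+\gamma]$ is open and closed in $J$. Define
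$$h(x)=(x-\lambda)^2\quad(x\in J_0),\qquad h(x)=0\quad(x\in J\setminus J_0).$$
Then $h$ vanishes on $\mathrm{sp}_G(A)$. By (F2), there are polynomials $h_m$ of degree at most $m$ with $\sup_J|h-h_m|\leqslant M\delta^m$.

Let $N$ be amenable and so deep that Theorem 2.1 holds with $\eta\leqslant1$, and Proposition 6.4 and Theorem 2.2 hold with $\gamma$ in place of $\varepsilon$.

*Step 1: a functional on positive definite functions.* Let $\psi$ be a normalized positive definite function on $K$, extended by zero to $G$. Then $\psi(g)=\langle g\xi,\xi\rangle$ for a unit vector $\xi\in I^2(\sigma)$, where $\sigma$ is the GNS representation of $\psi$. By Proposition 6.4(b), the spectrum of $A$ on $I^2(\sigma)^n$ lies in $J$. So we may define
$$\Phi(\psi)=\sum_{i=1}^n\langle h(A)_{ii}\xi,\xi\rangle,\qquad\Phi_m(\psi)=\sum_{i=1}^n\langle h_m(A)_{ii}\xi,\xi\rangle.$$
Uniformly in $\psi$,
$$|\Phi(\psi)-\Phi_m(\psi)|\leqslant nM\delta^m.\tag{5}$$

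Let $a_m(k)$ be the coefficient of $k$ in $\sum_ih_m(A)_{ii}\in\mathbb CG$. Then
$$\Phi_m(\psi)=\sum_{k\in K\cap S^m}a_m(k)\psi(k),\qquad|a_m(k)|\leqslant nM\delta^m.\tag{6}$$
The bound holds because $h_m(A)$ has norm at most $M\delta^m$ on $(\ell^2G)^n$. By (5) and (6), $\Phi$ is continuous under pointwise convergence, and
$$\Phi(\psi)=0\quad\text{whenever }\psi\in\ell^1K.\tag{7}$$

*Step 2: analytic continuation.* Let $T'\subset T$ be finite, and let $\varphi$ be a finitely supported normalized positive definite function on $N$. For $z\in[0,1]$, place the function $z\varphi+(1-z)\delta_1$ on each factor $N^t\cong N$ with $t\in T'$. Place the indicator function $\delta_1$ of the identity on all other factors. Let $\psi_z$ be the positive definite function on $K$ given by (F1).

If $k$ has syllable length $j$, then $\psi_z(k)=z^j\psi_1(k)$. By Theorem 2.1(b) and (c), every $k\in K\cap S^m$ has syllable length at most $m$. Hence $\Phi_m(\psi_z)$ is a polynomial in $z$ of degree at most $m$. By (5) and (F3), the function $z\mapsto\Phi(\psi_z)$ is real analytic on $[0,1]$.

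For small $z$,
$$\|\psi_z\|_1\leqslant\sum_{j\geqslant0}\bigl(z\,|T'|\,|\operatorname{supp}\varphi|\bigr)^j<\infty.$$
So $\Phi(\psi_z)=0$ for small $z$, by (7). By analyticity, $\Phi(\psi_1)=0$.

*Step 3: passing to $Q$.* Since $N$ is amenable, we can let $\varphi$ tend to $1$ pointwise. We also let $T'$ exhaust $T$. Then $\psi_1$ tends pointwise to the constant function $1$ on $K$, and so $\Phi(1)=0$.

But $\Phi(1)$ is the von Neumann trace of the positive operator $h(A)$ on $(\ell^2Q)^n$. This trace is faithful, so $h$ vanishes on $\mathrm{sp}_Q(A)$. Thus $\mathrm{sp}_Q(A)\cap J_0\subset\{\lambda\}$, and Theorem 2.2 gives equality.

*Step 4: multiplicities.* Choose a polynomial $P$ within $\varepsilon/(2n)$ of the indicator function of $J_0$, uniformly on $J$. Over both $G$ and $Q$, the trace of $P(A)$ is within $\varepsilon/2$ of the dimension of $\ker(A-\lambda)$. Over $Q$ this uses Step 3. By Remark 6.1, the two traces of $P(A)$ coincide once $N$ is deep enough. $\square$

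## 7 Cohomology of Dehn fillings

*Proof of Corollary 2.4.* By the hypotheses and the open mapping theorem, there is a constant $M$ with the following property. For every $\ell^pG$-valued $k$-cochain $c$, there is a $(k-1)$-cochain $b$ with
$$\|b\|\leqslant M\|c\|,\qquad\|c-db\|\leqslant M\|dc\|.$$
For sufficiently deep amenable $N$, Lemmas 6.2 and 6.3 give contractions $U\colon\ell^pQ\to\ell^pG$ and $W\colon\ell^pG\to\ell^pQ$ with $WU=1$. Their commutators with $d_{k-1}$ and $d_k$ have norm at most $1/(4M)$.

Let $c$ be an $\ell^pQ$-valued $k$-cochain, and choose $b$ as above for $Uc$. Put
$$c_1=c-dWb=W(Uc-db)+(Wd-dW)b.$$
Then
$$dc_1=dc,\qquad\|Wb\|\leqslant M\|c\|,\qquad\|c_1\|\leqslant M\|dc\|+\tfrac12\|c\|.$$
Iterating, we obtain cochains $c_j$, differing from $c$ by coboundaries, with $\|c_j\|\leqslant2M\|dc\|+2^{-j}\|c\|$. So the distance from $c$ to $\ker d_k$ is at most $2M\|dc\|$, and $d_k$ has closed range.

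If $dc=0$, the successive corrections $Wb$ decay geometrically. Their sum is a primitive of $c$. $\square$

*Proof of Corollary 2.5.* Let $\mathcal NQ$ be the group von Neumann algebra of $Q$. Put $\beta_j=\dim_QH_j(G;\mathcal NQ)$ and $m=[H:N]$. In degrees where $\Delta_j$ is defined, $\beta_j=\dim_Q\ker\Delta_j$ [Lü].

By Theorem 3.2, the group $K$ is free, and its abelianization is the induced module $\mathrm{Ind}_{H/N}^QN$ [Su]. So the Lyndon–Hochschild–Serre spectral sequence of $K\lhd G$ with coefficients in $\mathcal NQ$ has two rows. By Shapiro's lemma, the upper row is $H_*(H/N;N\otimes\mathcal NQ)$. As $H/N$ is finite, this row is concentrated in degree $0$, where it is a module $R$ of dimension $1/m$.

It follows that $b_j^{(2)}(Q)=\beta_j$ for $j\neq1,2$, and that there is an exact sequence
$$0\to H_2(G;\mathcal NQ)\to H_2(Q;\mathcal NQ)\to R\to H_1(G;\mathcal NQ)\to H_1(Q;\mathcal NQ)\to0.\tag{8}$$

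(a) We have $|b_k^{(2)}(Q)-\beta_k|\leqslant1/m$. Since $H$ is infinite, $m$ is as large as we wish for deep $N$. If $0$ is an isolated point of $\mathrm{sp}_G(\Delta_k)$, then $\beta_k$ is arbitrarily close to $b_k^{(2)}(G)$ by Theorem 2.3. If $0\notin\mathrm{sp}_G(\Delta_k)$, then both numbers vanish by Theorem 2.2.

(b) By Theorem 2.2, $\beta_j=0$ for all $j\neq k$ once $N$ is deep enough. The Euler characteristic then gives $\beta_k=(-1)^k\chi(G)=b_k^{(2)}(G)$. Since $\beta_1=0$, sequence (8) gives $b_1^{(2)}(Q)=0$ and $b_2^{(2)}(Q)=\beta_2+1/m$. $\square$
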